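# The Minimax Regret of Deterministic MDPs with Adversarial Rewards and Bandit Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We study communicating Markov decision processes with deterministic transitions, adversarial rewards and bandit feedback. Suppose that there are $n$ states and $A$ actions, that the diameter is $D$, and that the competing policies have cycles of length at most $L$. We show that the minimax regret over $T$ rounds is
$$\min\Big\{T,\ (nD)^{1/3}(T/\log T)^{2/3}+\sqrt{nALT}\Big\}$$
up to powers of $\log(nA)$. No factor that depends on $T$ is hidden. The upper bound is achieved efficiently and does not require aperiodicity. The lower bound holds whenever $D$ and $T$ exceed a constant multiple of $\log n$.

## 1 INTRODUCTION

An agent with a state must pay to explore. Before it can try an action, it has to travel to a state where that action matters. If the rewards change adversarially, it must also arrive at the right time, since the same cycle of actions can be good in one phase and bad in another. This paper determines the price of such exploration when the transitions are deterministic.

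We use the model of Arora, Dekel and Tewari (2012). An adversary fixes reward functions $r_t:\mathcal S\times\mathcal A\to[0,1]$ in advance. On round $t$ the agent, in state $s_t$, chooses $a_t$, observes only $r_t(s_t,a_t)$, and moves to $f(s_t,a_t)$, where $f$ is known. Every deterministic policy $\pi:\mathcal S\to\mathcal A$ eventually repeats a cycle. Let $\Pi_{\le L}$ be the set of policies whose cycle has length at most $L\le n$; we assume that it is nonempty. The *regret* is
$$\max_{\pi\in\Pi_{\le L}}\sum_{t=1}^T r_t(s_t^\pi,a_t^\pi)-\mathbb E\Big[\sum_{t=1}^T r_t(s_t,a_t)\Big].$$
Arora et al. proved a bound of order $L^2(nA)^{3/2}T^{3/4}\sqrt{\log T}$, assuming that any two distinct states are joined by a walk of one common length.

Our main result is that the correct rate is
$$\rho=\min\Big\{T,\ (nD)^{1/3}(T/\log T)^{2/3}+\sqrt{nALT}\Big\}.$$
We give an efficient algorithm with regret $O(\rho\log^3(nA))$ on every communicating instance (Corollary 7), and a lower bound of $\Omega(\rho/\log^{3/2}n)$ (Theorem 8). In particular, against all deterministic policies and in the worst case over graphs, the minimax regret is
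$$\min\big\{T,\ (nT/\log T)^{2/3}+n\sqrt{AT}\big\}$$
up to powers of $\log(nA)$. For long horizons the upper bound does not depend on $A$ or $L$ at all (Theorem 6).

The main obstacle is that reaching a given state in a given phase can take about $D^2$ rounds, while the bound allows only about $D$ rounds per switch. We therefore add to the agent's strategy a small exploratory flow that shifts its phase by heavy-tailed random amounts. This flow makes the agent forget its position quickly, whatever its strategy is. That fact alone gives the right dependence on $n,A,D,L$. A second algorithm builds on it to gain the factor $\log^{2/3}T$.

### 1.1 RELATED WORK

Even-Dar et al. (2009) and Neu et al. (2010) study adversarial rewards under mixing assumptions on every policy. For deterministic transitions, Dekel and Hazan (2013) improved the rate of Arora et al. to $T^{2/3}$ and treated general graphs. Their bound is $\tilde O(n^3AT^{2/3})$, as recorded by Dai et al. (2022). The latter paper allows stochastic transitions, assumes a self-loop, and obtains $\tilde O(A^{1/3}(nDT)^{2/3})$ in exponential time. Chandrasekaran and Tewari (2021) treat full information. The known lower bound is $\tilde\Omega(n^{1/3}T^{2/3})$, which comes from bandits with switching costs (Dekel et al., 2014).

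Gan (2026) recently showed that bandits with switching costs have minimax regret of order $(T/\log T)^{2/3}$. Treating every periodic trajectory as an arm transfers this rate to our problem, but with a factor exponential in $L$. Section 4 uses two of Gan's ideas: weighting observations by their distance from a switch, and making detours that are triggered by large losses. Our lower bound uses Gan's theorem.

Flows indexed by phase appear in Arora et al. (2012), and mirror descent over occupancy measures is due to Zimin and Neu (2013). Koren et al. (2017) use moves at many scales for bandits with metric movement costs. In our problem travel times are asymmetric and depend on the time of departure.

## 2 PRELIMINARIES

Let $n,A,T\ge2$. We write $\log$ for the binary logarithm, and all implied constants are absolute. We work with losses $\ell_t=1-r_t$ and set $\ell_t=0$ for $t>T$. Round $t$ leads from time $t$ to time $t+1$.

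A pair $e=(s,a)$ is viewed as an edge from $s$ to $f(e)$. We assume that the process is *communicating*, meaning that this graph is strongly connected. Its *diameter* $D\le n$ is the largest length of a shortest nonempty walk between two states, possibly equal. Its *period* $p$ is the greatest common divisor of its cycle lengths. Let $d^+(s)$ and $d^-(s)$ be the lengths of the shortest nonempty walks from $s_1$ to $s$ and from $s$ to $s_1$.

A *node* $(s,t)$, with $t\in\mathbb Z$, is *admissible* if $d^+(s)\equiv t-1\pmod p$. The agent and the policies visit only admissible nodes, and we consider no others. A *trajectory* $c$ is a two-sided infinite walk, with state $c(t)$ at time $t$ and loss $\ell_t(c)$ on round $t$. Two walks *meet* if they share a node. From round $n$ on, a policy in $\Pi_{\le L}$ follows a trajectory of period at most $L$. At an additive cost of $n$, it therefore suffices to compete with such trajectories.

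Our upper bounds also cover weakly communicating processes with an aperiodic closed set, which is essentially the setting of Arora et al. It suffices to start the algorithm after $n$ rounds, when the agent and all policies have entered that set.

### 2.1 WALKS OF PRESCRIBED LENGTH

Let $\Lambda$ be the set of lengths of closed walks at $s_1$, and let $q\le D$ be its least positive element. Part (ii) below is a version of a classical fact (Denardo, 1977; Dekel and Hazan, 2013).

**Lemma 1.** *(i) For $j\ge1$, the interval $[j(2D+1),\,j(2D+1)+\max\{q,jp\})$ contains at least $j$ elements of $\Lambda$. If $j\ge q/p$, then $\Lambda$ contains every multiple of $p$ that is at least $j(2D+1)$.*

*(ii) Any two admissible nodes whose times differ by at least $d=5D^2$ are joined by a walk.*

*Proof.* For an edge $s\to s'$, both $d^+(s)+1+d^-(s')$ and $d^+(s')+d^-(s')$ belong to $\Lambda\cap[1,2D+1]$. Summing their differences around a cycle gives the length of the cycle. Hence $\Lambda\cap[1,2D+1]$ generates the group $p\mathbb Z/q\mathbb Z$.

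The set of residues of sums of at most $i$ generators grows strictly with $i$ until it is the whole group. So sums of size at most $j(2D+1)$ take at least $\min\{j,q/p\}$ residues modulo $q$. Adding multiples of $q$ proves (i). For (ii), walk to $s_1$, use (i) with $j=D$, and walk to the target. □

Both algorithms divide time into *episodes*. An episode consists of $d$ travel rounds followed by a *block* of $B\le T$ rounds. By Lemma 1, the agent can begin the block at any admissible node. We charge it a loss of $d$ for the travel rounds. There are at most $2T/B$ episodes.

## 3 SOLUTION UP TO A LOGARITHM OF THE HORIZON

### 3.1 THE EXPLORATION NETWORK

An *occupancy sequence* $P=(P_t)_{t\in\mathbb Z}$ consists of distributions on pairs, supported on admissible nodes, such that
$$P_{t+1}(s):=\sum_aP_{t+1}(s,a)=\sum_{e:f(e)=s}P_t(e).$$
Given $P$ and a rate $\lambda>0$, we construct a random path whose marginals are close to $P$.

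Put $W=L+D$, $H=\lceil\log(W/p)\rceil$ and $m_h=2^h(2D+1)$, so that $W\le2^Hp<2W$. Lemma 1 provides the following subsets of $\Lambda$. For $1\le h\le H$, let $\Lambda_h$ consist of $2^h$ elements of $[m_h,m_h+\max\{q,2^hp\})$, an interval of length at most $2W$. Let $\Lambda_{H+1}$ consist of all multiples of $p$ in $[m_H,m_H+(2H+3)W]$.

The vertices of the network are the admissible nodes, now called *state nodes*, and the *depot nodes* $(\star,t)$ for $t\equiv1\pmod p$. A depot node is a second copy of $(s_1,t)$. The arcs are called *legs*. Each leg stands for a fixed walk and carries a flow $\phi$.

1. *Access legs* join $(s,t)$ to $(\star,t+d^-(s))$, and $(\star,t-d^+(s))$ to $(s,t)$. Each has flow $\lambda$.
2. *Delay legs* of level $h\le H+1$ join $(\star,t)$ to $(\star,t+\sigma)$ for each $\sigma\in\Lambda_h$. Each has flow $n\lambda4^{-h}$.
3. *Ordinary legs* play $(s,a)$ on round $t$ and join $(s,t)$ to $(f(s,a),t+1)$. Each has flow $(1-\gamma)P_t(s,a)$.

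Here $\gamma$ is the total flow of the access and delay legs that cover a given round. These legs conserve flow at every vertex, so $\gamma$ is the same for all rounds.

To bound $\gamma$, sum flow times length over the legs, counting translates only once. The access legs give at most $2n\lambda D$. Each level $h\le H$ gives at most $n\lambda(3D+1)$. Level $H+1$ has $O(H2^H)$ legs of length $O(H2^HD)$. Thus, for a constant $c_1\ge1$,
$$\gamma\le c_1\lambda nD\log^2n.\tag{1}$$
We always choose $\lambda$ so that $\gamma\le1/2$.

Let $\Phi(z)$ be the flow through vertex $z$. The *random path* starts with a leg covering a given round, drawn according to $\phi$. At each vertex it chooses an outgoing leg with probability proportional to its flow. By conservation, it uses each later leg with probability $\phi$ and visits each later vertex $z$ with probability $\Phi(z)$.

For a function $F$ on the vertices, define its energy by
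$$\mathcal E(F)=\sum_{\text{legs }z\to z'}\phi\cdot(F(z)-F(z'))^2.$$
Let $N_t$ consist of the state nodes at time $t$ and the depot nodes with times in $[t-L,t+D]$.

**Lemma 2.** *For every $F$,*
$$\sum_t\big(\max_{N_t}F-\min_{N_t}F\big)^2\le O(\lambda^{-1}\log^2n)\,\mathcal E(F).$$

*Proof.* Fix $t$ and a depot time $\tau_0\in[t-L,t+D]$. For $1\le h\le H$, obtain $\tau_h$ from $\tau_{h-1}$ by adding an independent uniform element of $\Lambda_h$. For $h\le H+1$, the time $\tau_{h-1}$ lies in $t+J_h$, where $J_h$ is an interval of length at most $(2H+1)W$ that depends on neither $t$ nor $\tau_0$.

Draw $\tau_{H+1}$ independently and uniformly from the first $2^H$ depot times that are at least $m_H$ beyond the right end of $t+J_{H+1}$. Then $\tau_{H+1}-\tau_H\in\Lambda_{H+1}$, and $\bar F_t=\mathbb EF(\star,\tau_{H+1})$ does not depend on $\tau_0$.

Each value of $(\tau_{h-1},\tau_h)$ has probability at most $4\cdot4^{-h}$. By Cauchy–Schwarz,
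$$\big(F(\star,\tau_0)-\bar F_t\big)^2\le\frac{4(H+1)}{n\lambda}\sum_{h=1}^{H+1}\mathcal E_{h,t},$$
where $\mathcal E_{h,t}$ is the energy on the level-$h$ legs that start in $t+J_h$. Each leg is counted for $O(HW)=O(n\log n)$ values of $t$. The right side therefore sums to $O(\lambda^{-1}\log^2n)\mathcal E(F)$.

Finally, each state node at time $t$ has an access leg to a depot node of $N_t$. The squared differences along all these legs sum to at most $\mathcal E(F)/\lambda$. □

We now bound the chance of visiting a given node. The proof uses entropy dissipation, as in the theory of logarithmic Sobolev inequalities (Diaconis and Saloff-Coste, 1996).

**Lemma 3.** *Fix a state node $z^*$ at time $t^*$ and put $\Phi^*=\Phi(z^*)$. Let $u(z)$ be the probability that the path started at $z$ visits $z^*$, and let $\bar u_t=\max_{N_t}u$. Then $u(s,t')\le\bar u_t$ whenever $t-L\le t'\le t\le t^*$. Moreover, for every integer $B\ge1$,*
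$$\sum_{t^*-B<t\le t^*}\frac{\bar u_t}{\Phi^*}\le4B+O(\lambda^{-1}\log^2n)\Big(1+\ln\frac1{\Phi^*}\Big).$$

*Proof.* A path from $(s,t')$ either follows ordinary legs until time $t$ or takes an access leg before then. In both cases it enters $N_t$ no later than it could visit $z^*$. This proves the first claim.

Let $\psi(x)=x\ln x$. At every $z\ne z^*$, the value $u(z)$ is the flow-weighted average of $u$ over the successors of $z$. Since $y\ln(y/x)-y+x\ge(\sqrt y-\sqrt x)^2$, summing over the legs $z\to z'$ that leave $z$ gives
$$\sum\phi\cdot\big(\psi(u(z'))-\psi(u(z))\big)\ge\sum\phi\cdot\big(\sqrt{u(z')}-\sqrt{u(z)}\big)^2.$$
At $z=z^*$ the left side is $0$ and the right side is $\Phi^*$.

Sum the left side over all vertices with time at least $\tau$, where $\tau\le t^*$. By conservation, the result is $-\sum\phi\cdot\psi(u(z'))$, summed over the legs $z\to z'$ that cover round $\tau-1$. Over those legs, $\sum\phi=1$ and $\sum\phi\cdot u(z')=\Phi^*$. Jensen's inequality bounds the result by $-\psi(\Phi^*)$. Letting $\tau\to-\infty$, we obtain
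$$\mathcal E(\sqrt u)\le\Phi^*\big(1+\ln(1/\Phi^*)\big).$$

For $t\le t^*$ we have $\frac12\sum_sP_t(s)u(s,t)\le\sum_s\Phi(s,t)u(s,t)\le\Phi^*$. Hence $\min_{N_t}u\le2\Phi^*$, and
$$\bar u_t\le4\Phi^*+2\big(\max_{N_t}\sqrt u-\min_{N_t}\sqrt u\big)^2.$$
Sum over $t$ and apply Lemma 2 to $\sqrt u$. □

### 3.2 THE ALGORITHM

Use coordinates $(k,i,e)$, where $k\le L$ is a multiple of $p$, $i\in\mathbb Z_k$, and the state of $e$ is admissible at times congruent to $i$. Let $\mathcal X$ be the set of probability vectors $x$ that satisfy
$$\sum_ax_{k,i+1,(s,a)}=\sum_{e:f(e)=s}x_{k,i,e}\qquad\text{for all }k,i,s.$$
Each $x\in\mathcal X$ defines an occupancy sequence $P_t(e)=\sum_kk\,x_{k,t,e}$, with $t$ read modulo $k$. A $k$-periodic trajectory corresponds to the point with mass $1/k$ on each of its $k$ coordinates. The set $\mathcal X$ has a strictly positive point, because repeating a cycle $k$ times returns to the same state and phase.

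> **Algorithm 1**
>
> **initialize:** $B=\lceil(nD)^{2/3}T^{1/3}\rceil$, $\lambda=1/B$, and $x$ the point of maximum entropy in $\mathcal X$
>
> **for** each episode, with block $I$
> 1. Draw the random path for $P$ and $\lambda$, and follow it during $I$.
> 2. Set $Y_t(e)=1/((1-\gamma)P_t(e))$ if the path uses the ordinary leg $e$ on round $t$, and $Y_t(e)=0$ otherwise.
> 3. Set $\hat g_{k,i,e}=k\sum_{t\in I,\ t\equiv i\ (k)}\ell_t(e)Y_t(e)$.
> 4. Replace $x$ by $\arg\min_{x'\in\mathcal X}\ \eta\langle x',\hat g\rangle+\mathrm{KL}(x'\|x)$.

Each update is a convex program of polynomial size. As usual, we treat it as solved exactly.

**Theorem 4.** *With a suitable $\eta$, the regret of Algorithm 1 is*
$$O\Big((nD)^{1/3}T^{2/3}\log^2(nA)+\sqrt{nALT\log(nA)}\Big).$$

*Proof.* If the right side of (1) exceeds $1/2$, the claimed bound is $\Omega(T)$ and any play achieves it. Otherwise $\gamma\le1/2$ and $nD\le B\le T$.

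We have $\mathbb EY_t(e)=1$. So for every $x'\in\mathcal X$, $\mathbb E\langle x',\hat g\rangle$ is the loss in $I$ of the occupancy sequence of $x'$. The agent's expected loss in the episode is at most $\mathbb E\langle x,\hat g\rangle+\gamma B+d$. Since $\hat g\ge0$, the standard bound for entropic mirror descent gives, for every $x^*\in\mathcal X$,
$$\sum_{\text{episodes}}\langle x-x^*,\hat g\rangle\le\frac{\ln(nAL^2)}\eta+\frac\eta2\sum_{\text{episodes}}\ \sum_{k,i,e}x_{k,i,e}\,\hat g_{k,i,e}^2.$$

Fix an episode and expand $\hat g^2$, bounding the losses by $1$. The diagonal terms contribute at most
$$\sum_{t\in I}\sum_{k,e}\frac{2k^2x_{k,t,e}}{P_t(e)}\le2BnAL$$
in expectation. For the cross terms, let $e=(s,a)$ and $t<t^*$. The Markov property gives
$$\mathbb E[Y_t(e)Y_{t^*}(e)]=\frac{u(f(e),t+1)}{\Phi(s,t^*)},$$
where $u$ is defined by the target $(s,t^*)$. By Lemma 3,
$$k\,u(f(e),t+1)\le\bar u_{t+1}+\dots+\bar u_{t+k}\qquad\text{if }t+k\le t^*.$$
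As $t$ runs over $t^*-k,t^*-2k,\dots$ within $I$, these ranges are disjoint. We also have $\Phi(s,t^*)\ge P_{t^*}(s)/2$. So the cross terms contribute at most
$$2\sum_{t^*\in I}\sum_sP_{t^*}(s)\Big[4B+O(B\log^2n)\Big(1+\ln\frac2{P_{t^*}(s)}\Big)\Big]=O(B^2\log^3n),$$
because the entropy of a distribution on states is at most $\ln n$.

Using (1) and $d\le5nD$, the regret is
$$O\Big(\frac{\log(nA)}\eta+\eta T(nAL+B\log^3n)+\frac{TnD\log^2n}B+n\Big).$$
Choosing $\eta$ to balance the first two terms proves the theorem. □

## 4 SOLUTION TO THE GENERAL PROBLEM

If $T$ is at most a fixed power of $nA$, then $\log T=O(\log(nA))$ and Theorem 4 suffices. We now assume that $T\ge(nA)^{c_2}$ for a sufficiently large constant $c_2$. We need one more consequence of Lemma 3.

**Lemma 5.** *There is an integer $C=\Theta(nD\log^6n)$, with $C\ge d$, such that the following holds. For any time $t$ and any set of at most $2n$ trajectories, some walk of length $C$ starts at time $t$ and meets all of them.*

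*Proof.* Let $P$ be the uniform mixture of the trajectories, and let $\lambda^{-1}=2c_1nD\log^2n$. For a trajectory $c$ of the set, $\Phi(c(t),t)\ge1/(4n)$ at all times. Run the random path through $B_0=\lceil nD\log^5n\rceil$ consecutive times, and put
$$X=\sum_t\frac{\mathbf 1\{\text{the path visits the state node }(c(t),t)\}}{\Phi(c(t),t)}.$$
Then $\mathbb EX=B_0$, and Lemma 3 gives $\mathbb EX^2=O(B_0^2)$. So the path meets $c$ with probability at least a positive constant. Hence some path meets a constant fraction of the trajectories. Repeat $O(\log n)$ times with the remaining ones, and connect the pieces by Lemma 1. □

We call such a walk a *tour*. The proof finds one by sampling, in expected polynomial time. Set
$$M=\lceil T^{1/50}\rceil,\quad m=M^8,\quad S=\Big\lceil\frac{(TC^2\log^2T)^{1/3}}{M^9}\Big\rceil,\quad B=MSm,\quad\eta=\frac{C\log^2T}{B^2}.$$
For large $c_2$ we have $B\le T$, $B^3=\Theta(TC^2\log^2T)$, and
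$$M\ge(nA)^{12}\log^2T,\qquad M\ge C\log^2T=\eta B^2,\qquad S\ge M^4.\tag{2}$$
Each block is split into $M$ *slots*, and each slot into $S$ *windows* of $m$ rounds.

### 4.1 FOUR EXPERIMENTS

Fix a block $I$ and trajectories $c_1,\dots,c_M$ of period at most $L$, which we call *particles*. Let $\theta(c)$ be the total loss of $c$ in $I$. Let $y_w(j)$ be the average loss of particle $j$ in window $w$, and let $\bar y_w$ be its mean over $j$. Put
$$\epsilon_w=\max_j|y_w(j)-\bar y_w|,\qquad V=\text{the average of }\epsilon_w^2\text{ over the windows}.$$

Join two particles if they meet. The resulting graph has at most $n$ components, since different components occupy different states at any given time. Choose a *root* in each component, and let $r(j)$ be the root for particle $j$. Add further particles to the roots to obtain $K$ *stops*, where $K\in[n,2n)$ is a power of two. For each window, fix a tour of the stops that starts with the window.

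The agent performs one of the following four experiments, chosen uniformly. The statistics of the other three are set to zero. Expectations include this choice unless stated otherwise. The *excess loss* is the agent's expected loss in $I$ minus $\frac1M\sum_j\theta(c_j)$.

**Probe.** Follow a uniform particle, and draw a round $t\in I$ and a pair $e$ uniformly. If $e$ is admissible at time $t$, leave the particle, play $e$ on round $t$, and return. The excess loss of this experiment is at most $2d+1$. Put $\hat\ell_t(e)=4BnA\,\ell_t(e)$, and let $\hat\ell$ be zero elsewhere.

Let $\beta$ be a linear functional of the admissible losses in $I$. Then $\mathbb E\beta(\hat\ell)=\beta(\ell)$, and $\mathbb E\beta(\hat\ell)^2$ is at most $4BnA$ times the sum of the squared coefficients. If the coefficients lie in $[-1,1]$, then $|\beta(\hat\ell)|\le4BnA$.

**Detour.** Draw particles $j,j'$ and a round $t\in I$, independently and uniformly, and follow $j$. With probability $\ell_t(c_j)$, move to $j'$ after round $t$, and return to $j$ when the window ends. Travel affects at most $2d$ rounds. With covariances taken over a uniform particle, the excess loss of this experiment is at most
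$$2d-\frac1B\sum_w\sum_{t<t'\in w}\operatorname{Cov}(\ell_t,\ell_{t'})=2d-\frac1{2B}\sum_w\Big(m^2\operatorname{Var}y_w-\sum_{t\in w}\operatorname{Var}\ell_t\Big)\le2d+1-\frac{mV}{2M}.$$
The last step uses $\operatorname{Var}y_w\ge\epsilon_w^2/M$.

**Free comparison.** Draw particles $j,j'$ independently and uniformly. If they do not meet, follow $j$. Otherwise they meet at least once every $L^2$ rounds. At the start of the block and at each meeting, toss a fair coin to decide which one to follow. This experiment has no excess loss.

Let $\Delta_{jj'}$ be $8M^2$ times the loss observed while following $j$ minus that observed while following $j'$. Set $\Delta$ to zero for all other ordered pairs. For a pair that meets, $\mathbb E\Delta_{jj'}=\theta(c_j)-\theta(c_{j'})$, which is at most $2B\sqrt V$ in absolute value. The coins are independent, so $\mathbb E\Delta_{jj'}^2\le16M^2(B^2V+BL^2)$.

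Let $\delta_j$ be the sum of these statistics along a fixed simple path from $j$ to $r(j)$. At most one summand is nonzero, so
$$\mathbb E\delta_j=\theta(c_j)-\theta(c_{r(j)}),\qquad\mathbb E\delta_j^2\le16M^3(B^2V+BL^2),\qquad|\delta_j|\le8M^2B.\tag{3}$$

**Tour comparison.** Start on a uniform particle. If it is not a stop, follow it throughout. Otherwise make one move in each slot, using fresh randomness.

To make a move, draw a window $U$ of the slot uniformly. Draw a level $h$, with probability $\pi_h=2^{-h-1}$ for $1\le h\le\log K$ and the remaining probability $\pi_0\ge1/2$ for $h=0$. Draw a shift $\sigma$ uniformly from $\{0,\dots,2^h-1\}$. Number the stops in the order in which the tour of $U$ meets them, at times $t_1\le\dots\le t_K$.

The agent, currently on stop $j$, moves to stop $j'\equiv j+\sigma\pmod K$. It stays on $j$ until time $t_j$. Then it follows the tour to $j'$ if $j+\sigma\le K$, and otherwise travels to $j'$ in $d$ rounds. The move ends within the window, since $C+d\le m$. Shifts are permutations, so the current stop is uniform at the start of each slot.

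To bound the cost, imagine one agent on each stop, all using the same $U$ and $\sigma$. Stop $i>\sigma$ is followed by agent $i$ before time $t_i$ and by agent $i-\sigma$ afterwards. So at most $\sigma$ stops lack an agent of their own, for at most $C+d$ rounds. One move therefore costs at most $\mathbb E\sigma\cdot(C+d)/K=O(C\log n/K)$. There are $M$ moves, and the agent starts on a stop with probability $K/M$. The excess loss of this experiment is $O(C\log n)$.

We next define its statistics. Let $R=\lfloor\sqrt S\rfloor$, and let $v_1,\dots,v_R$ be proportional to $1/i$ with sum $1$. In each slot the agent computes
$$G=\sum_{i=1}^Rv_i\big(y_{U-i}(j)-y_{U+i}(j')\big),$$
except that $G=0$ if $U$ is among the first or last $R$ windows of the slot.

Fix a root $r$. Given $U$, let $\nu_0$ be the point mass at $r$, and let $\nu_h$ be the distribution obtained from $\nu_{h-1}$ by a random shift of level $h$. Then $\max\nu_h\le2^{-h}$, and $\nu_{\log K}$ is uniform. Define
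$$\alpha=\frac{\nu_{h-1}(j)}{\pi_h}\quad\text{if }h\ge1,\qquad\alpha=-\frac1{\pi_0}\sum_{i=1}^{\log K-1}\nu_i(j)\quad\text{if }h=0.$$
Let $\mathcal T$ be the event that the agent chooses this experiment and starts on a stop. It has probability $K/(4M)$. Conditionally on $\mathcal T$, telescoping gives, for every stop $i$,
$$\mathbb E[\alpha\mid U,j]=\mathbf 1\{j=r\},\qquad\mathbb E[\alpha\mathbf 1\{j'=i\}\mid U]=K^{-2}.\tag{4}$$
Also, $\max\nu_h\le2^{-h}$ gives $|\alpha|\le4$ and
$$\mathbb E[\alpha^2\mid U]\le\frac1K\Big(4\log K+2\big(\textstyle\sum_{i\ge1}2^{-i/2}\big)^2\Big)=O\Big(\frac{\log n}K\Big).$$

Put $\xi_r=4B\,\mathbf 1_{\mathcal T}\sum_{\text{slots}}\alpha G$. By (4),
$$\mathbb E\xi_r=\sum_{t\in I}\omega_t\ell_t(c_r)-\kappa(\ell).\tag{5}$$
Here $\omega_t\in[0,1]$ is known, and it equals $1$ outside at most $3R$ windows of each slot. The linear functional $\kappa$ comes from the terms $y_{U+i}$. It is known, has coefficients in $[0,1]$, and does not depend on $r$.

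To bound the second moment, condition on $\mathcal T$. Let $G^0$ be $G$ with $\bar y$ in place of $y(j)$ and $y(j')$, so that $G^0$ depends only on $U$. By Jensen's inequality, $\mathbb E(G-G^0)^2$ is at most four times the average of $\epsilon_w^2$ over the slot. Hence
$$\mathbb E\Big(\sum_{\text{slots}}\alpha(G-G^0)\Big)^2\le64M^2V.$$

The sums $\sum_{i\le R}\sin(ix)/i$ are bounded by an absolute constant. By Parseval's identity, $\mathbb E(G^0)^2=O(1/\log^2R)=O(1/\log^2T)$. Telescoping over $U$ gives $|\mathbb EG^0|\le2R/S$. By (4), the conditional mean of $\alpha G^0$ given the earlier slots is thus at most $2R/S$ in absolute value. Separating these means from the martingale part, we get
$$\mathbb E\Big(\sum_{\text{slots}}\alpha G^0\Big)^2=O\Big(\frac{M\log n}{K\log^2T}+\frac{M^2}S\Big).$$
Multiplying by $16B^2K/(4M)$ and using (2), we conclude that
$$\mathbb E\xi_r^2=O\Big(\frac{B^2\log n}{\log^2T}+M^2B^2V\Big),\qquad|\xi_r|\le16MB.\tag{6}$$

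Averaging over the four experiments, the excess loss is at most
$$O(C\log n)-M^7V/8.\tag{7}$$

### 4.2 THE ALGORITHM

A *class* $b=(k,s)$, with $k\le L$, consists of the $k$-periodic trajectories that are in state $s$ at time $1$. We discard empty classes. There are at most $nL$ classes, each with at most $A^L$ members. The algorithm maintains a distribution $\mu$ on pairs $(b,c)$ with $c\in b$, and draws the particles $(b_j,c_j)$ independently from $\mu$. We must extend the estimates from the particles to all pairs.

Particles of one class meet, so they share a root. If $b$ contains a particle with root $r$, put $\xi(b)=\xi_r$ and $\beta_b(\ell)=\sum_t\omega_t\ell_t(c_r)$. Otherwise put $\xi(b)=0$ and $\beta_b=\kappa$. In both cases $\mathbb E\xi(b)=\beta_b(\ell)-\kappa(\ell)$, by (5).

Let $\chi(b,c)\in\{0,1\}^N$ indicate the $k$ triples (class, phase, edge) that $c$ uses. Here $N\le(nA)^4$. Define
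$$g(\ell)_{b,i,e}=\sum_{t\in I,\ t\equiv i\ (k)}\ell_t(e)-\frac{\beta_b(\ell)}k,$$
so that $\langle\chi(b,c),g(\ell)\rangle=\theta(c)-\beta_b(\ell)$. Write $\chi_j=\chi(b_j,c_j)$, and put
$$z_j=\delta_j+\sum_{t\in I}(1-\omega_t)\hat\ell_t(c_{r(j)}),\qquad\Sigma=\mathrm{Id}+\sum_j\chi_j\chi_j^\top,$$
$$\zeta(b,c)=\chi(b,c)^\top\Sigma^{-1}\Big(g(\hat\ell)+\sum_j\chi_jz_j\Big).$$
By (3), $\mathbb Ez_j=\langle\chi_j,g(\ell)\rangle$. Hence, given the particles and tours, every pair satisfies
$$\mathbb E[\xi(b)+\zeta(b,c)]=\theta(c)-\kappa(\ell).\tag{8}$$

The estimate $\zeta$ is much more accurate than $\xi$, so we use a larger learning rate $\eta'=nA\eta$ within classes.

> **Algorithm 2**
>
> **initialize:** $\hat L(b,c)=0$ for all pairs
>
> **for** each episode
> 1. Set $\Psi_b=-\frac1{\eta'}\ln\operatorname{avg}_{c\in b}\exp(-\eta'\hat L(b,c))$.
> 2. Set $\mu(b)\propto\exp(-\eta\Psi_b)$ and $\mu(c\mid b)\propto\exp(-\eta'\hat L(b,c))$.
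> 3. Draw $M$ particles from $\mu$ and perform a random experiment.
> 4. Add $\xi(b)+\zeta(b,c)$ to $\hat L(b,c)$.

Within a class, $\hat L$ is a constant plus a sum over the edges of $c$. Dynamic programming therefore computes $\Psi_b$ and samples from $\mu$ in polynomial time.

**Theorem 6.** *If $T\ge(nA)^{c_2}$, the regret of Algorithm 2 is*
$$O\big((nD)^{1/3}(T/\log T)^{2/3}\log^3n\big).$$

*Proof.* Fix an episode and condition on the past. Expectations now also cover the particles and an independent pair $(b,c)\sim\mu$. Write $\chi=\chi(b,c)$ and $Q=\chi^\top\Sigma^{-1}\chi\le L$. By Cauchy–Schwarz,
$$\zeta^2\le Q\Big(\|g(\hat\ell)\|^2+\sum_jz_j^2\Big).$$

We use the standard leave-one-out bound on $Q$. The Sherman–Morrison formula gives $Q/(1+Q)=\chi^\top(\Sigma+\chi\chi^\top)^{-1}\chi$. The vectors $\chi,\chi_1,\dots,\chi_M$ are exchangeable, so this has mean at most $N/(M+1)$. Thus $\mathbb EQ\le(1+L)N/M$.

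The bounds for the probe give $\|g(\hat\ell)\|^2\le N(4BnA)^2$. Together with (3), they also give
$$\mathbb Ez_j^2=O\big(M^3B^2\,\mathbb EV+M^3BL^2+B^2nA/\sqrt S\big).$$
Use the bound on $\mathbb EQ$ for the term $\|g(\hat\ell)\|^2$, and $Q\le L$ for the terms $z_j^2$. By (2),
$$nA\,\mathbb E\zeta^2=O\Big(\frac{B^2}{\log^2T}+M^5B^2\,\mathbb EV\Big).\tag{9}$$
Also $|\zeta|=O(M^3B)$ and $\eta B\le M^{-12}$. So $\eta'|\zeta|$ and $\eta|\xi|$ are always at most $1/4$.

Let $\Psi=-\frac1\eta\ln\operatorname{avg}_b\exp(-\eta\Psi_b)$. We use $\exp(-x)\le1-x+x^2$ for $x\ge-1$, and $\ln(1+x)\le x$. First, $\Psi_b$ increases by at least
$$Z_b=\xi(b)+\mathbb E_\mu[\zeta\mid b]-\eta'\mathbb E_\mu[\zeta^2\mid b].$$
We have $\eta|Z_b|\le1$ and $Z_b^2\le2\xi(b)^2+8\mathbb E_\mu[\zeta^2\mid b]$. So $\Psi$ increases by at least
$$\mathbb E_\mu[Z_b-\eta Z_b^2]\ge\mathbb E_\mu[\xi+\zeta]-2\eta\,\mathbb E_\mu\xi^2-9\eta'\,\mathbb E_\mu\zeta^2.$$
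By (2), (6), (8) and (9), the expected increase is at least
$$\mathbb E\theta(c)-\mathbb E\kappa-O(C\log n+M^6\,\mathbb EV).$$

By (7), the agent's expected loss in the episode is at most $\mathbb E\theta(c)+O(C\log n)-M^7\mathbb EV/8$. The last term absorbs $O(M^6\mathbb EV)$. The agent's expected loss is therefore at most the expected increase of $\Psi$, plus $\mathbb E\kappa+O(C\log n)$.

Initially $\Psi=0$. At the end, every pair $(b^*,c^*)$ satisfies
$$\Psi\le\hat L(b^*,c^*)+\frac{\ln(nL)}\eta+\frac{L\ln A}{\eta'}.$$
Sum over the episodes and apply (8) to this pair. The terms $\kappa$ cancel, and the regret is at most
$$n+O\Big(\frac{\log n}\eta+\frac{TC\log n}B\Big)=O\big(C^{1/3}(T/\log T)^{2/3}\log n\big).$$
Substituting $C=\Theta(nD\log^6n)$ completes the proof. □

Use Algorithm 1 when $T<(nA)^{c_2}$ and Algorithm 2 otherwise. This gives the upper bound for all horizons.

**Corollary 7.** *Every communicating deterministic MDP admits an efficient algorithm with regret $O(\rho\log^3(nA))$.*

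## 5 A MATCHING LOWER BOUND

We use two known results.

- **Switching costs** (Gan, 2026, Theorem 1). Consider $K\ge2$ arms, $T'$ rounds, oblivious losses in $[0,1]$, and a unit cost for each switch. The minimax value $\mathcal V$ of regret plus switching cost is $\Theta(\min\{T',K^{1/3}T'^{2/3}/\log^{2/3}(2+T'/K)\})$.
- **Beneš networks** (Leighton, 1992, Section 3.2). There is a layered graph with $2h+1$ layers of $2^h$ vertices and out-degree two in which every bijection from inputs to outputs is realized by vertex-disjoint paths. Every vertex lies on a path from an input to an output.

**Theorem 8.** *There is a constant $c_3$ with the following property. Suppose that $A\ge2$, $1\le L\le n$, $c_3\log n\le D\le n$ and $T\ge c_3\log n$. Then there is a communicating deterministic MDP with at most $n$ states, $A$ actions, diameter at most $D$ and a self-loop, on which every algorithm has worst-case regret*
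$$\Omega\Big(\min\big\{T,(nD)^{1/3}(T/\log T)^{2/3}\big\}+\frac{\min\{T,\sqrt{nALT}\}}{\log^{3/2}n}\Big).$$

*Proof.* It suffices to prove the two terms separately. For large $c_3$, the hypotheses force $n$ to be large.

*The first term.* We adapt the reduction of Dekel et al. (2014). Take a binary tree directed away from its root $s_1$, with $K=2^h\in(n/8,n/4]$ leaves. Each leaf has $A-1$ self-loops and one edge into a common path that returns to the root. Choose the path so that going from a leaf to any other leaf takes
$$\tau=\lfloor\min\{D/2,\,T/c_4\}\rfloor$$
rounds, where $c_4$ is a large constant. We have $\tau\ge h+1$ if $c_3$ is large relative to $c_4$. There are at most $n$ states, and the diameter is at most $2\tau\le D$.

Let $\ell'$ be a $K$-armed instance with $T'=\lfloor T/\tau\rfloor$ rounds. During the $i$th batch of $\tau$ rounds, the loops at leaf $x$ have loss $\ell'_i(x)/2$, and all other edges have loss $1$. All losses after the last batch are zero.

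In each batch the agent uses loops at no more than one leaf. A bandit player can simulate the agent by playing that leaf, or by repeating its previous arm if there is none. Each of the player's switches, except possibly the first, forces the agent to spend $\tau$ separate rounds off the loops. Each such round costs at least $1/2$ more than any loop. Hence
$$\text{agent's loss}\ge\tfrac\tau2\big(\text{player's loss}+\text{number of switches}-1\big).$$
The policy that loops at the best leaf loses at most $\tau+\frac\tau2\min_x\sum_i\ell'_i(x)$. The worst-case regret is therefore at least $\frac\tau2(\mathcal V-3)$. For large $c_4$ we have $\mathcal V\ge6$. This gives the first term if $\tau=\lfloor D/2\rfloor$, and it gives $\Omega(T)$ otherwise.

*The second term.* We first recall an argument of Auer et al. (2002). Fix $E\ge8$ candidate pairs and $m$ disjoint sets $I_1,\dots,I_m$ of $T'$ rounds each. Draw candidates $e_1,\dots,e_m$ independently and uniformly. Let all rewards be independent Bernoulli variables of mean $1/2$, except that $e_j$ has mean $1/2+\varepsilon$ during $I_j$, where
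$$\varepsilon=\tfrac1{12}\min\{1,\sqrt{E/T'}\}.$$

Condition on all draws but $e_j$, and compare with the environment in which $I_j$ has no special pair. Each play of $e_j$ during $I_j$ contributes at most $4\varepsilon^2$ to the relative entropy. By the Pinsker and Jensen inequalities, the expected number of such plays is at most
$$T'/E+\varepsilon T'\sqrt{2T'/E}\le T'/4.$$
Suppose that a policy in $\Pi_{\le L}$ can be chosen from the draws so that, for each $j$, it plays $e_j$ throughout $I_j$ with probability at least $3/4$. Then the expected regret is at least
$$\varepsilon mT'/2=\Omega\big(m\min\{T',\sqrt{ET'}\}\big).\tag{10}$$

Take the largest Beneš network with at most $n$ vertices. It has $N=2^h=\Theta(n/\log n)$ inputs and $H=2h+1$ layers. Let every action at output $x$ lead to input $x$. The initial state is output $0$, where we replace one action by a self-loop. The diameter is at most $3H\le D$. The candidates are the $E=(N-1)A$ pairs at the other outputs.

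Suppose that $L'=\min\{L,T\}\ge2H$. Put $m+1=\min\{\lfloor L'/H\rfloor,N/4\}$ and $k=(m+1)H$. Let $I_j$ consist of the first $T'=\lfloor T/k\rfloor$ rounds congruent to $1+jH$ modulo $k$.

With probability at least $3/4$, the state of $e_j$ differs from those of $e_1,\dots,e_{j-1}$. Replace each repeated state by an unused output. The disjoint paths of the network then form a simple cycle of length $k\le L$ that visits output $0$ and these $m$ outputs in order. This cycle is a policy of the required kind. Since $m=\Theta(L'/\log n)$ and $T'=\Theta(T/L')$, (10) gives the second term.

If $L'<2H$, then $L=O(\log n)$. Use the tree instead, with its loops as candidates, $m=1$, and $I_1$ consisting of all rounds after the first $\log K$. Now (10) gives $\Omega(\min\{T,\sqrt{nAT}\})$, which suffices. □

## 6 DISCUSSION

We have determined the minimax regret of communicating deterministic MDPs in all five parameters, up to powers of $\log(nA)$. The two terms of the rate have different sources. The first is the cost of travelling among $n$ alternatives that are $D$ steps apart. The second is the cost of solving a separate bandit problem in each of $L$ phases.

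The exact power of $\log(nA)$ remains open. Our lower bound also omits diameters and horizons below a constant multiple of $\log n$, and we made no attempt to reduce the large exponent $c_2$ at which Algorithm 2 takes over.

Two further questions seem natural. Which property of an individual graph replaces the worst-case factor $nD$? Does Lemma 3 have an analogue for stochastic transitions, where the agent cannot choose its arrival times?
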